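# A SHORT PROOF OF THE QUENCHED INVARIANCE PRINCIPLE FOR RANDOM WALK IN A RANDOM ENVIRONMENT WITH A FORBIDDEN DIRECTION

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the quenched invariance principle of Rassoul-Agha and Seppäläinen for nonnestling random walk in an i.i.d. environment with a forbidden direction. The proof needs only a uniform second moment on the steps, and the direction need not be rational. The main point is that if two walks share an environment and only the lower one is allowed to advance, then their difference, projected along the velocity, is a martingale.

## 1. Introduction

This paper gives a simpler proof of the main theorem of Rassoul-Agha and Seppäläinen [9] on random walk in a random environment on $\mathbb Z^d$, $d\ge2$.

We first fix the model. An environment $\omega=(\omega_x)_{x\in\mathbb Z^d}$ assigns to each site a probability vector $\omega_x=(\pi_{x,x+z})_{z\in\mathbb Z^d}$. These vectors are i.i.d. under a measure $\mathbb P$. The *quenched law* $P_x^\omega$ governs the Markov chain $(X_n)$ with $X_0=x$ and transition probabilities $\pi_{yz}(\omega)$. The *annealed law* is $P_x=\int P_x^\omega\,\mathbb P(d\omega)$. The corresponding expectations are $\mathbb E$, $E_x^\omega$ and $E_x$. We also use two walks $X,\widetilde X$ in one environment, with laws $P^\omega_{0,0}=P_0^\omega\otimes P_0^\omega$ and $P_{0,0}=\int P^\omega_{0,0}\,\mathbb P(d\omega)$.

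Suppose that $X_n\cdot\hat u$ is nondecreasing and has uniformly positive drift, for a rational vector $\hat u$. Under a uniform $2+\varepsilon$ moment bound and a weak ellipticity condition, it is proved in [9] that the rescaled walk converges to Brownian motion in almost every environment. One may center either at $nv$, where $v$ is the velocity, or at the quenched mean.

That proof rests on an invariance principle for the environment chain [7] and on an ergodic invariant measure constructed in [8]. These reduce the problem to counting intersections of two walks. The count then requires moment bounds for the first level visited by both walks, optional stopping at that level, and a Green function estimate.

We use none of these ingredients. We cut the path at each change of level and regard a test function as a function of the resulting i.i.d. blocks. Section 3 reduces the theorem, with both centerings, to a variance bound for Lipschitz test functions. Section 4 bounds the variance by the number of common block endpoints of two walks, through a direct covariance computation. Section 5 bounds this number by a telescoping sum for one martingale. The only outside results needed are textbook facts, chiefly Donsker's theorem and Wald's identities.

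Several of the ideas come from earlier work. Passing from an annealed to a quenched limit through variances of test functions is the method of Bolthausen and Sznitman [3]. Berger and Zeitouni [1], drawing on [10], bounded these variances by intersection counts using martingale differences. Bouchet, Sabot and dos Santos [4] and Scali [12] weakened the moment assumptions in this approach under condition $(T)_\gamma$. Sections 3 and 4 follow the same plan, working first along regeneration times as in [2], for example. The theorems of [1, 3, 4, 10, 12] allow backtracking. They assume bounded steps or stretched exponential tails, however, and so do not contain the theorem of [9].

Advancing only the lower of two paths is a device used in [4] and [11] to construct joint regeneration times. The projection along the velocity appears in Joseph's study of the quenched mean [6]. In [9] the difference of two walks at their common levels is shown to be a martingale, and its visits to a point are bounded through its first absolute moment. Our telescoping sum is a discrete Tanaka formula, a tool used for space–time environments in [5]. What we add is the observation that the projected difference is a martingale at *every* move of the lower walk, so that common levels never have to be found. In addition, Lemma 4.1 replaces the resampling of single sites and the analysis of intersections within a level.

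## 2. Results

Fix $\hat u\in\mathbb R^d\setminus\{0\}$ and let $|\cdot|$ be the Euclidean norm. The direction $-\hat u$ is *forbidden* if, $\mathbb P$-almost surely,

$$\pi_{0z}=0\quad\text{whenever } z\cdot\hat u<0. \tag{2.1}$$

The other assumptions are nonnestling, a moment bound and ellipticity.

**Hypothesis (N).** For some constant $\delta>0$, $\ \sum_z(z\cdot\hat u)\pi_{0z}\ge\delta$ almost surely.

**Hypothesis (M).** For some constant $M<\infty$, $\ \sum_z|z|^2\pi_{0z}\le M^2$ almost surely.

**Hypothesis (E).** The set $\mathcal J=\{z:\mathbb E\pi_{0z}>0\}$ spans a space of dimension at least two, and

$$\mathbb P(\pi_{00}+\pi_{0z}<1\text{ for all }z\ne0)>0. \tag{2.2}$$

With $\sigma_1=\inf\{n:X_n\cdot\hat u\ge1\}$, set

$$v=\frac{E_0X_{\sigma_1}}{E_0\sigma_1},\qquad \mathfrak D=\frac{E_0[(X_{\sigma_1}-\sigma_1v)(X_{\sigma_1}-\sigma_1v)^{\mathsf T}]}{E_0\sigma_1}. \tag{2.3}$$

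We check in Section 3 that these expectations are finite. Writing $[\,\cdot\,]$ for the integer part, define

$$B_n(t)=\frac{X_{[nt]}-[nt]v}{\sqrt n},\qquad \widetilde B_n(t)=\frac{X_{[nt]}-E_0^\omega X_{[nt]}}{\sqrt n}.$$

**Theorem 2.1.** *Let $d\ge2$ and $\hat u\in\mathbb R^d\setminus\{0\}$. Let $\mathbb P$ be i.i.d. and satisfy (2.1), (N), (M) and (E). Then for $\mathbb P$-almost every $\omega$, the laws of $B_n$ and of $\widetilde B_n$ under $P_0^\omega$ converge weakly on $D_{\mathbb R^d}([0,\infty))$ to the law of a Brownian motion with diffusion matrix $\mathfrak D$. Moreover, for $\mathbb P$-almost every $\omega$ and all $t\ge0$,*

$$\max_{0\le s\le t}|\widetilde B_n(s)-B_n(s)|=n^{-1/2}\max_{k\le[nt]}|E_0^\omega X_k-kv|\longrightarrow0. \tag{2.4}$$

Theorem 2.1 of [9] is the special case where $\hat u$ is rational and (M) is strengthened to a moment of order $p>2$. Corollary 2.2 of [9] is included as well.

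The same argument bounds the variance of the quenched mean.

**Theorem 2.2.** *Under the assumptions of Theorem 2.1 there is a constant $C$ such that, for all $n\ge1$,*

$$\mathbb E\big[\,|E_0^\omega X_n-E_0X_n|^2\,\big]\le C\sqrt n .$$

In [9, Theorem 2.3] the exponent $1/2$ is obtained for $p>3$, and any exponent above $1/(p-1)$ for $2<p\le3$.

From now on (2.1), (N) and (M) are in force, and we discard the null set of environments in which one of them fails at some site. Hypothesis (E) is used only in Section 5. Constants $C$ may change from line to line but depend only on $\mathbb P$ and $\hat u$.

## 3. Preliminaries for the proof

Call $x\cdot\hat u$ the *level* of $x$. The set of levels is countable, though possibly dense. Define

$$\tau_0=0,\qquad \tau_{k+1}=\inf\{n>\tau_k:X_n\cdot\hat u>X_{\tau_k}\cdot\hat u\},\qquad Y_k=X_{\tau_k}.$$

A *block* is a lattice path $\gamma=(x_0,\dots,x_r)$ from $x_0=0$ such that $x_0,\dots,x_{r-1}$ have level $0$ and $x_r$ has positive level. For such a path put

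$$|\gamma|=r,\qquad R(\gamma)=\sum_{j<r}(1+|x_{j+1}-x_j|),$$

$$q_x^\omega(\gamma)=\prod_{j<r}\pi_{x+x_j,\,x+x_{j+1}}(\omega),\qquad q(\gamma)=\mathbb E\,q_x^\omega(\gamma).$$

Note that $q_x^\omega$ depends only on the environment on the level of $x$. Blocks with $q(\gamma)=0$ almost surely never occur, and we omit them from all sums. The $k$th block of the walk is $\xi_k=(X_j-Y_{k-1})_{\tau_{k-1}\le j\le\tau_k}$, and we write $R_k=R(\xi_k)$.

**Lemma 3.1.** *Almost surely $\sum_\gamma q_x^\omega(\gamma)=1$ for all $x$. Under $P_0$ the blocks $\xi_k$ are i.i.d. with law $q$, and $E_0[\tau_1R_1^2]<\infty$.*

*Proof.* By (2.1), (N), (M) and the Cauchy–Schwarz inequality,

$$\delta\le E_x^\omega[(X_1-x)\cdot\hat u]\le M|\hat u|\,P_x^\omega(\tau_1=1)^{1/2}.$$

Hence $P_x^\omega(\tau_1>j)\le\rho^j$ for a constant $\rho\in(0,1)$. This gives the first claim.

Let $y_k$ be the endpoint of the concatenation of blocks $\gamma_1,\dots,\gamma_k$, with $y_0=0$. Then

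$$P_0^\omega(\xi_1=\gamma_1,\dots,\xi_n=\gamma_n)=\prod_{k=1}^nq^\omega_{y_{k-1}}(\gamma_k). \tag{3.1}$$

The factors depend on distinct levels, so they are independent under $\mathbb P$. This gives the second claim.

Finally, the Markov property and the geometric tail give $E_0^\omega[\tau_1^2\mid X_0,\dots,X_{j+1}]\le C(j+1)^2$ on $\{\tau_1>j\}$. By Cauchy–Schwarz and (M),

$$E_0^\omega[\tau_1R_1^2]\le\sum_{j\ge0}E_0^\omega\big[\tau_1^2(1+|X_{j+1}-X_j|)^2;\ \tau_1>j\big]\le C\sum_{j\ge0}(j+1)^2\rho^j.\qquad\square$$

Let $m=E_0\tau_1\ge1$. We have $\sigma_1=\tau_\nu$ for the stopping time $\nu=\inf\{k:Y_k\cdot\hat u\ge1\}$. It has finite mean because $Y_k\cdot\hat u$ has positive i.i.d. increments. Wald's first identity gives $E_0\sigma_1=mE_0\nu$ and $E_0X_{\sigma_1}=E_0\nu\,E_0Y_1$. Thus $E_0Y_1=mv$, and in particular $v\cdot\hat u>0$. It follows that

$$S_k=Y_k-\tau_kv$$

is a centered, square-integrable random walk under $P_0$. Wald's second identity gives $E_0[S_\nu S_\nu^{\mathsf T}]=E_0\nu\,E_0[S_1S_1^{\mathsf T}]$. So (2.3) is well defined and $E_0[S_1S_1^{\mathsf T}]=m\mathfrak D$.

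Let $\mathcal C=C([0,1],\mathbb R^d)$, and write $\|\cdot\|$ for the supremum norm on $[0,1]$. Define $W_n\in\mathcal C$ by $W_n(k/n)=S_k/\sqrt n$ and linear interpolation. Donsker's theorem states that, under $P_0$, $W_n$ converges weakly to a Brownian motion $W$ with diffusion matrix $m\mathfrak D$.

**Proposition 3.2.** *Suppose that for every $1$-Lipschitz $f:\mathcal C\to\mathbb R$, bounded or not, and all $n\ge1$,*

$$\mathbb E\big[\,|E_0^\omega f(W_n)-E_0f(W_n)|^2\,\big]\le Cn^{-1/2}. \tag{3.2}$$

*Then the conclusions of Theorem 2.1 hold.*

*Proof.* *Step 1: convergence along cubes.* Doob's inequality gives $\sup_nE_0\|W_n\|^2<\infty$. Hence $E_0f(W_n)\to Ef(W)$ for every Lipschitz $f$. The bound (3.2) is summable along the cubes $N=1,8,27,\dots$, so along this sequence

$$E_0^\omega f(W_N)\to Ef(W)\qquad\mathbb P\text{-almost surely}.$$

Since $\mathcal C$ is separable, weak convergence on it is determined by countably many bounded Lipschitz functions. Apply the last display to these and to $f=\|\cdot\|$. For almost every $\omega$ we obtain $W_N\Rightarrow W$ under $P_0^\omega$. Also, the nonnegative variables $\|W_N\|$ are uniformly integrable under $P_0^\omega$, because they converge in law and their means converge to the mean of the limit.

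*Step 2: the size of the blocks.* For every $a>0$,

$$\sum_{k\ge1}P_0(R_k>a\sqrt k)\le a^{-2}E_0R_1^2 .$$

Hence $R_k/\sqrt k\to0$ almost surely, and $R^*=\sup_kR_k/\sqrt k$ has finite mean. By the strong law, $K(j)=\max\{k:\tau_k\le j\}$ satisfies $K(j)/j\to1/m$ almost surely. By Fubini's theorem these three statements hold under $P_0^\omega$ for almost every $\omega$. Fix such an $\omega$ for which Step 1 also holds, and work under $P_0^\omega$.

*Step 3: the time change.* Let $N=N(n)$ be the smallest cube that is at least $n$, so that $N/n\to1$. The function $\theta_n(t)=K([nt])/N$ maps $[0,1]$ into itself, and almost surely converges uniformly to $t/m$. Only one incomplete block separates time $\tau_{K(j)}$ from time $j$. Therefore

$$\big\|B_n-\sqrt{N/n}\;W_N\circ\theta_n\big\|\le Cn^{-1/2}\max_{k\le n+1}R_k. \tag{3.3}$$

The right side tends to $0$ almost surely. As $(W_N)$ is tight in $\mathcal C$, it follows that $\|B_n-W_N(\cdot/m)\|\to0$ in probability. So $B_n$ converges weakly on $[0,1]$ to $W(\cdot/m)$, a Brownian motion with diffusion matrix $\mathfrak D$.

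By (3.3) we also have $\|B_n\|\le C(\|W_N\|+R^*)$, which is uniformly integrable. Hence $E_0^\omega B_n(t_n)\to EW(t/m)=0$ whenever $t_n\to t$ in $[0,1]$. By compactness,

$$\|B_n-\widetilde B_n\|=\sup_{0\le t\le1}|E_0^\omega B_n(t)|\to0 .$$

The identity $B_n(Tt)=\sqrt T\,B_{nT}(t)$ extends both conclusions to $[0,T]$ for every positive integer $T$. This proves (2.4) and the convergence of $B_n$ and $\widetilde B_n$ on $[0,\infty)$. $\square$

It remains to prove (3.2).

## 4. Bound for the variance of a quenched expectation

We begin with a single block. The weights $q_x^\omega$ and $q_y^\omega$ need not be independent when $x$ and $y$ share a level. The next lemma shows that they satisfy the same kind of variance bound as independent weights.

**Lemma 4.1.** *Let $a(x,\gamma)$ be nonrandom real numbers with $|a(x,\gamma)|\le b(x)R(\gamma)$, where $\sum_xb(x)<\infty$. Then*

$$\mathbb E\Big[\Big(\sum_{x,\gamma}a(x,\gamma)\big(q_x^\omega(\gamma)-q(\gamma)\big)\Big)^2\Big]\le C\sum_xb(x)^2 .$$

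*Proof.* The series converges absolutely almost surely, since $E_0R_1<\infty$. By Fatou's lemma we may therefore assume that $a$ has finite support. For $i=(x,\gamma)$ and $j=(y,\eta)$, let $c_{ij}$ be the covariance of $q_x^\omega(\gamma)$ and $q_y^\omega(\eta)$. These covariances have three properties.

(i) For fixed $i$ and $y$ we have $\sum_\eta c_{ij}=0$, because $\sum_\eta q_y^\omega(\eta)=1$.

(ii) We have $c_{ij}\ge-q(\gamma)q(\eta)$, because the weights are nonnegative.

(iii) We have $c_{ij}=0$ unless the paths $x+\gamma$ and $y+\eta$, with their last points removed, share a site. Given $i$ and $\eta$, this happens for at most $|\gamma||\eta|$ values of $y$.

By (i) the positive and negative parts of $c_{ij}$ have the same sum over $j$. So (ii) and (iii) give

$$\sum_j|c_{ij}|=2\sum_jc_{ij}^-\le2\sum_\eta|\gamma||\eta|\,q(\gamma)q(\eta)=2m|\gamma|\,q(\gamma).$$

Using $2|a_ia_j|\le a_i^2+a_j^2$ and $c_{ij}=c_{ji}$, we conclude that

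$$\sum_{i,j}a_ia_jc_{ij}\le\sum_ia_i^2\sum_j|c_{ij}|\le2m\,E_0[\tau_1R_1^2]\sum_xb(x)^2.\qquad\square$$

Let $\widetilde Y_k$ be the block endpoints of the second walk $\widetilde X$, and define

$$I_n=E_{0,0}\Big[\#\big(\{Y_0,\dots,Y_{n-1}\}\cap\{\widetilde Y_0,\dots,\widetilde Y_{n-1}\}\big)\Big].$$

**Proposition 4.2.** *Let $F$ be a real, $P_0$-integrable function of $\xi_1,\dots,\xi_n$. Suppose that, for a constant $L$, its annealed martingale differences*

$$h_k(\xi_1,\dots,\xi_k)=E_0[F\mid\xi_1,\dots,\xi_k]-E_0[F\mid\xi_1,\dots,\xi_{k-1}]$$

*satisfy $|h_k|\le LR_k$ for $1\le k\le n$. Then*

$$\mathbb E\big[\,|E_0^\omega F-E_0F|^2\,\big]\le CL^2I_n .$$

*Proof.* Define

$$\mu^\omega(x)=\sum_{k=1}^nP_0^\omega(Y_{k-1}=x),\qquad a^\omega(x,\gamma)=\sum_{k=1}^nE_0^\omega\big[h_k(\xi_1,\dots,\xi_{k-1},\gamma);\ Y_{k-1}=x\big].$$

Then $\sum_x\mu^\omega(x)=n$ and $|a^\omega(x,\gamma)|\le L\mu^\omega(x)R(\gamma)$. The points $Y_k$ are distinct, so $I_n=\sum_x\mathbb E[\mu^\omega(x)^2]$. By (3.1), both $\mu^\omega(x)$ and $a^\omega(x,\gamma)$ depend only on the environment strictly below the level of $x$.

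Since $F-E_0F=\sum_kh_k$, formula (3.1) also gives

$$E_0^\omega F-E_0F=\sum_{x,\gamma}a^\omega(x,\gamma)\,q_x^\omega(\gamma).$$

Each $h_k$ has $q$-mean zero in its last argument, so $\sum_\gamma a^\omega(x,\gamma)q(\gamma)=0$. Subtract these zero terms and group the absolutely convergent series by level:

$$E_0^\omega F-E_0F=\sum_\ell\Delta_\ell,\qquad \Delta_\ell=\sum_{x:\,x\cdot\hat u=\ell}\ \sum_\gamma a^\omega(x,\gamma)\big(q_x^\omega(\gamma)-q(\gamma)\big).$$

Condition on the environment strictly below level $\ell$. This fixes the coefficients $a^\omega$ in $\Delta_\ell$, as well as every $\Delta_{\ell'}$ with $\ell'<\ell$. It does not change the joint law of the weights $q_x^\omega$ on level $\ell$. Thus $\Delta_\ell$ has conditional mean zero, and Lemma 4.1 gives

$$\mathbb E[\Delta_\ell^2]\le CL^2\sum_{x:\,x\cdot\hat u=\ell}\mathbb E[\mu^\omega(x)^2].$$

In particular the $\Delta_\ell$ are orthogonal in $L^2(\mathbb P)$, so the sum over any finite set of levels has second moment at most $CL^2I_n$. Fatou's lemma extends this bound to the full sum. $\square$

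## 5. Bound for the number of common block endpoints

We now assume (E). It enters only through the following lemma.

**Lemma 5.1.** *We have $P_{0,0}(Y_1\ne\widetilde Y_1)>0$ and $P_0(Y_1\notin\mathbb Rv)>0$.*

*Proof.* By (N), in each environment some $z$ with $z\cdot\hat u>0$ has $\pi_{0z}>0$. On the event in (2.2), some $y\notin\{0,z\}$ then has $\pi_{0y}>0$. By countability we can fix such a pair with $\mathbb E[\pi_{0y}\pi_{0z}]>0$.

For $w\in\mathcal J\setminus\{0\}$, let $\gamma_w$ be the block $(0,w)$ if $w\cdot\hat u>0$, and the block $(0,w,w+z)$ if $w\cdot\hat u=0$. Independence of distinct sites gives $q(\gamma_w)>0$ and $\mathbb E[q_0^\omega(\gamma_y)q_0^\omega(\gamma_z)]>0$.

The blocks $\gamma_y$ and $\gamma_z$ have different endpoints, which proves the first claim. The endpoints of the blocks $\gamma_w$ include $z$, so they span the same space as $\mathcal J$. This proves the second. $\square$

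**Proposition 5.2.** *We have $I_n\le C\sqrt n$ for all $n\ge1$.*

*Proof.* Run through the sequences $Y$ and $\widetilde Y$ by advancing whichever is on the lower level, and both in case of a tie. Formally, let $(U_s,\widetilde U_s)=(Y_{j_s},\widetilde Y_{k_s})$, where $j_0=k_0=0$ and

$$j_{s+1}=j_s+\mathbf 1\{U_s\cdot\hat u\le\widetilde U_s\cdot\hat u\},\qquad k_{s+1}=k_s+\mathbf 1\{\widetilde U_s\cdot\hat u\le U_s\cdot\hat u\}.$$

If $Y_j=\widetilde Y_k$, the sequence that reaches this point first waits there for the other. So $(j_s,k_s)=(j,k)$ for some $s\le j+k$. Consequently

$$I_n\le\sum_{s<2n}P_{0,0}(U_s=\widetilde U_s). \tag{5.1}$$

Under $P^\omega_{0,0}$ the pair $(U_s,\widetilde U_s)$ is a Markov chain. Each transition uses only the environment on the lower of the two current levels, and this level increases strictly at every step. The quenched probability of a finite trajectory is therefore a product of $\mathbb P$-independent factors. Hence the pair is also a Markov chain under $P_{0,0}$, with the averaged transition probabilities.

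Let $(\mathcal G_s)$ be the natural filtration of this annealed chain. Its transition probabilities are invariant under a common translation of both coordinates. Given $\mathcal G_s$, each coordinate that moves has an increment distributed as $Y_1$ under $P_0$. When both move, their increments may be dependent, but we do not need independence.

Define

$$\Pi x=x-\frac{x\cdot\hat u}{v\cdot\hat u}\,v,\qquad D_s=\Pi(U_s-\widetilde U_s).$$

The linear map $\Pi$ has kernel $\mathbb Rv$ and fixes every point of level $0$. Since $E_0[\Pi Y_1]=m\Pi v=0$, the process $D_s$ is a martingale under $P_{0,0}$. Its increments have second moment at most $4E_0|\Pi Y_1|^2$, so

$$E_{0,0}|D_s|\le C\sqrt s. \tag{5.2}$$

We claim that $c=E_{0,0}|D_2|>0$. Otherwise $D_2=0$ almost surely, and then $D_1=0$ by the martingale property. On the event that $Y_1$ and $\widetilde Y_1$ have different levels, exactly one coordinate moves at the second step. There $D_2-D_1$ is conditionally distributed as $\Pi Y_1$ or $-\Pi Y_1$, which is nonzero with positive probability by Lemma 5.1. So $Y_1$ and $\widetilde Y_1$ must have the same level almost surely. But then $Y_1-\widetilde Y_1=D_1=0$, contrary to Lemma 5.1. The claim follows.

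We now have

$$E_{0,0}\big[\,|D_{s+2}|\ \big|\ \mathcal G_s\big]\ge|D_s|+c\,\mathbf 1\{U_s=\widetilde U_s\}.$$

Indeed, on $\{U_s=\widetilde U_s\}$ both sides equal $c$, by the Markov property and translation invariance. Elsewhere this is Jensen's inequality. Take expectations and sum over $s<2n$. The sum telescopes, and (5.1) and (5.2) give

$$c\,I_n\le E_{0,0}|D_{2n}|+E_{0,0}|D_{2n+1}|\le C\sqrt n.\qquad\square$$

*Proof of Theorem 2.1.* Let $f$ be $1$-Lipschitz on $\mathcal C$ and let $F=f(W_n)$. Replacing the block $\xi_k$ by a block $\gamma$ changes just one increment of $S$. It therefore changes $F$ by at most $Cn^{-1/2}(R_k+R(\gamma))$. Average over $\gamma$ with law $q$ and over the later blocks. Since the blocks are i.i.d. and $R_k\ge1$, this gives

$$|h_k|\le Cn^{-1/2}(R_k+E_0R_1)\le Cn^{-1/2}R_k .$$

By Propositions 4.2 and 5.2, the left side of (3.2) is at most $Cn^{-1}I_n\le Cn^{-1/2}$. Proposition 3.2 completes the proof. $\square$

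*Proof of Theorem 2.2.* Since $\tau_n\ge n$, the position $X_n$ is a function of $\xi_1,\dots,\xi_n$. Put $g(j)=E_0X_j$, so that $|g(j+1)-g(j)|\le M$. Because the blocks are i.i.d.,

$$E_0[X_n\mid\xi_1,\dots,\xi_k]=X_{\tau_k\wedge n}+g(n-\tau_k\wedge n).$$

From $k-1$ to $k$ this changes by at most $(1+M)R_k$. Apply Propositions 4.2 and 5.2 to each coordinate of $X_n$. $\square$
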